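\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\def\mD{\mathcal{D}}
\def\mE{\mathcal{E}}
\def\mG{\mathcal{G}}
\def\hl{|\partial|}
\def\Msq{\langle|M|^2\rangle}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{The real kink crystal is optimal among all one-dimensional chiral condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I minimize the mean-field free energy of the two-flavor Nambu--Jona-Lasinio model in the chiral limit over all periodic one-dimensional condensates, including charged pion components, without any ansatz. For every coupling and chemical potential, and for temperatures up to one sixth of the Pauli--Villars scale, I prove that the minimizer is unique up to symmetries and is either homogeneous or a real kink crystal. It follows that there is no first-order transition within this class. I also obtain explicit bounds which explain the factor of two between the energy gains of real and plane-wave modulations.
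\end{abstract}

\section{Introduction}

Effective models of quantum chromodynamics suggest that cold quark matter does not pass directly from the chirally broken to the restored phase as its density grows. In between they find an ``island'' where the chiral condensate is periodic in space (see \cite{review} for a review). Its shape is usually determined by choosing an ansatz and minimizing over a few parameters. In this way Carignano \cite{source} compared three one-dimensional modulations in the Nambu--Jona-Lasinio (NJL) model: a plane wave, or chiral density wave (CDW), a cosine, and a real kink crystal (RKC). Numerically the RKC has the lowest free energy, the cosine is almost degenerate with it, and their energy gain is about twice that of the CDW.

The RKC is known to be self-consistent \cite{Nickel}. Inside the island it has also won comparisons with harmonic series and with selected multidimensional crystals, in Ginzburg--Landau theory \cite{Abuki}, by numerical diagonalization \cite{2D} and in an improved gradient expansion \cite{IGL}. The lack of a general proof of its optimality was noted in \cite{stars}. I know of no later proof, even for one-dimensional modulations.

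In this paper I give such a proof for the full mean-field functional. The competitors have arbitrary period, amplitude and shape, and may use all four scalar and pseudoscalar components. The proof holds for any coupling and chemical potential when $T\le\Lambda/6$, where $\Lambda$ is the regulator scale. For the standard value $\Lambda=757$~MeV this means $T\le126$~MeV, which includes the whole island \cite{CNB}.

\section{NJL model free energy of an arbitrary one-dimensional condensate}

I consider the Lagrangian
\begin{equation}
\mathcal L=\bar\psi i\gamma^\mu\partial_\mu\psi+G_S\left[(\bar\psi\psi)^2+(\bar\psi i\gamma^5\tau^a\psi)^2\right]
\end{equation}
with two flavors and $N_c$ colors. The static mean fields are collected in the flavor matrix
\begin{equation}
M(z)=-2G_S\left(\phi_\sigma(z)+i\tau^a\phi_\pi^a(z)\right),\qquad M^\dagger M=|M|^2\,\mathbf 1 ,
\end{equation}
which is only assumed to be continuous and to have some period $L$. At zero transverse momentum the quark Hamiltonian splits into the blocks $\mD$ and $-\Sigma\mD\Sigma$, where
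\begin{equation}
\mD=-i\Sigma\partial_z+V,\qquad
\Sigma=\begin{pmatrix}\mathbf 1&0\\0&-\mathbf 1\end{pmatrix},\qquad
V=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}.
\end{equation}
The transverse kinetic term anticommutes with this Hamiltonian. Each Bloch eigenvalue $\lambda$ of $\mD$ therefore yields the energies $\pm(\lambda^2+p_\perp^2)^{1/2}$.

Let $\rho$ be the density of states of $\mD$ per unit length and per flavor, so that $d\rho=d\lambda/\pi$ for $M=0$. Integration over $p_\perp$ gives the thermodynamic potential
\begin{equation}\label{Omega}
\Omega[M]=-\frac{N_c}{\pi}\int F\,d\rho+\frac{\Msq}{4G_S},\qquad
F(\lambda)=\int_{|\lambda|}^\infty E f(E)\,dE ,
\end{equation}
where $\langle\cdot\rangle$ is the average over a period. I use the Pauli--Villars scheme of \cite{Nickel,2D,IGL,CNB},
\begin{equation}
f(E)=\sum_{j=0}^3c_j\sqrt{E^2+j\Lambda^2}+T\sum_\pm\ln\left(1+e^{-(E\pm\mu)/T}\right),\qquad (c_j)=(1,-3,3,-1).
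\end{equation}
I take $\mu\ge0$, so that the last term becomes $(\mu-E)_+$ at $T=0$. In all cases $F'$ is Lipschitz, and $F$, $F'$ and $F''$ are $O(|\lambda|^{-3})$.

The first task is to rewrite \Eq{Omega} in terms of the Lyapunov exponent. Let $\mathcal T(\lambda)$ be the transfer matrix of $\chi'=i\Sigma(\lambda-V)\chi$ over one period. Its four eigenvalues $\zeta_j$ are the Floquet multipliers. Define
\begin{equation}
\gamma(\lambda)=\frac1{2L}\sum_j\max(\ln|\zeta_j|,0)
=\frac1{2L}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\ln\left|\det\left(e^{i\vartheta}-\mathcal T(\lambda)\right)\right| ,
\end{equation}
where the second equality is Jensen's formula. The function $\gamma$ is continuous and nonnegative in the complex plane. Since $\det\mathcal T=1$ and $\mathcal T(\bar\lambda)^\dagger\Sigma\mathcal T(\lambda)=\Sigma$, it obeys $\gamma(\bar\lambda)=\gamma(\lambda)$. The zeros of the determinant are the Bloch eigenvalues, so the Laplacian of $\gamma$ is the measure $2\pi\rho$ on the real axis.

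For $\lambda=i\kappa$ with $\kappa$ large, the growing solutions have the form $\chi=(K\chi_2,\chi_2)$. Here $K$ is the small periodic solution of $K'=-2\kappa K-iM-iKM^\dagger K$, and the contraction principle gives $K=-iM/2\kappa+o(1/\kappa)$ uniformly in $z$. The decaying solutions are obtained in the same way, with the two components exchanged. From $\chi_2'=(\kappa+iM^\dagger K)\chi_2$ one finds
\[
\gamma(i\kappa)=\kappa+\frac{\Msq}{2\kappa}+o(1/\kappa).
\]
Being nonnegative and harmonic in the upper half-plane, $\gamma$ is therefore $\mathrm{Im}\,\lambda$ plus the Poisson integral of its boundary values. The $1/\kappa$ term and the jump of the normal derivative across the real axis give
\begin{equation}\label{trace}
\Msq=\frac2\pi\int\gamma\,d\lambda,\qquad
\pi\int\Phi\,d\rho=\int\Phi\,d\lambda-\int\gamma\,\hl\Phi\,d\lambda
\end{equation}
for test functions $\Phi$. Here $\hl=(-\partial_\lambda^2)^{1/2}=\mathsf H\partial_\lambda$, and $\mathsf H$ is the Hilbert transform. These are the trace formula and the Thouless formula \cite{Thouless}; see \cite{Korotyaev} for matrix Dirac operators.

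By mollification, the second identity extends to continuous $\Phi$ of compact support with $\hl\Phi$ bounded. It extends to $\Phi=F$ by a cutoff, because $\rho$ has bounded mass on unit intervals and $\|\hl\Phi\|_\infty\le \mathrm{const}\,(\|\Phi\|_\infty+\|\Phi''\|_\infty)$. Hence
\begin{equation}\label{linear}
\delta\Omega[M]\equiv\Omega[M]-\Omega[0]=\frac{N_c}{\pi^2}\int w\,\gamma\,d\lambda,\qquad
w=w_\infty+\hl F,\qquad w_\infty=\frac{\pi}{2N_cG_S}.
\end{equation}
The kernel $w$ is even and continuous, tends to $w_\infty>0$ at infinity, and does not depend on $M$.

Its meaning can be read off from the CDW, $M=\Delta e^{i\tau^3qz}$, for which
\begin{equation}\label{cdw}
\gamma=\frac12\sum_\pm\sqrt{\left(\Delta^2-(\lambda\mp q/2)^2\right)_+}\;.
\end{equation}
For small $\Delta$ this gives $\delta\Omega\simeq\Gamma(q)\Delta^2$ with $\Gamma(q)=N_c\,w(q/2)/2\pi$, so $w$ is proportional to the static two-point function of the restored phase. Equations~(\ref{trace}) and (\ref{linear}) imply, at any amplitude and any temperature,
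\begin{equation}\label{stab}
\delta\Omega[M]\ge\Msq\,\inf_q\Gamma(q).
\end{equation}
Thus, if the restored phase is stable against small perturbations, no one-dimensional condensate has a lower free energy.

Minimization in spectral variables goes back to work on Peierls models by Belokolos \cite{Belokolos} and by Brazovskii, Dzyaloshinskii and Krichever \cite{BDK}, who found potentials with finitely many gaps. The same potentials appear in Gross--Neveu models \cite{STU,BD}; see \cite{recent} for recent developments. Those works concern one spatial dimension. In the NJL model the transverse momenta and the regulator produce a different kernel, and the main difficulty is to show that it never favors more than two gaps.

\section{Comparison of all one-dimensional modulations}

The RKC is the real modulation
\begin{equation}\label{rkc}
M(z)=\Delta\sqrt\nu\,\mathrm{sn}(\Delta z|\nu),\qquad \Delta=a+b,\qquad \sqrt\nu=\frac{b-a}{b+a},\qquad 0<a<b .
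\end{equation}
Its spectrum is the real line without the two gaps $a<|\lambda|<b$, and its Lyapunov exponent vanishes on the spectrum \cite{Nickel,STU}. The constant $M=b$ has the same properties with the single gap $|\lambda|<b$.

\medskip\noindent
{\bf Theorem.} {\it Let $G_S>0$, $\mu\ge0$ and $0\le T\le\Lambda/6$. Then $\Omega$ attains its minimum over all continuous periodic $M(z)$ of arbitrary period. The minimizer is unique up to translations and global chiral rotations. It is either zero, a nonzero constant, or an RKC.}

\medskip
The proof has five steps. I first construct an auxiliary function $h$ from the kernel $w$. I then establish a concavity property of $f$, and use it to show that $h$ is positive on at most two intervals. Finally I show that $h$ gives a lower bound on $\Omega$ which is attained, and identify the cases of equality.

\medskip\noindent
{\it Step 1: an obstacle problem.}
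Let $\mE(u_1,u_2)=\int u_1\hl u_2$, and let $h$ minimize
\begin{equation}
J(h)=\tfrac12\mE(h,h)+\int wh\,d\lambda\qquad\text{over } h\in L^1\cap H^{1/2},\quad h\ge0 .
\end{equation}
Similar constrained problems determine band structures in Lax--Levermore theory \cite{LL}. One has $\int wh\ge\frac12w_\infty\|h\|_1-\mathrm{const}\,\|h\|_2$. Together with Nash's inequality $\|h\|_2^2\le\mathrm{const}\,\|h\|_1\mE(h,h)^{1/2}$, this makes $J$ coercive. It is also weakly lower semicontinuous and strictly convex. The minimizer therefore exists, is unique and is even.

Define $S=w+\hl h$. Adding a test function $\eta\ge0$ to $h$ shows that $S\ge0$ as a distribution. An upper bound of Lewy--Stampacchia type \cite{LS} is obtained as follows. Put $u=(\epsilon\eta-h)_+$. Subtracting $\min(h,\epsilon\eta)=\epsilon\eta-u$ from $h$ is an allowed variation, so
\[
\epsilon\int S\eta\le\mE(h,u)+\int wu .
\]
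The general inequality $\mE(\varphi,\varphi_+)\ge\mE(\varphi_+,\varphi_+)$ gives
\[
\mE(h,u)\le\epsilon\,\mE(\eta,u)-\mE(u,u)\le\tfrac14\epsilon^2\mE(\eta,\eta).
\]
Dividing by $\epsilon$ and letting $\epsilon\to0$, I obtain
\begin{equation}\label{slack}
0\le S\le w\,\mathbf 1_{\{h=0\}} .
\end{equation}
In particular $S$ vanishes on the set $\mG=\{h>0\}$.

By \Eq{slack}, $\hl h=S-w$ is bounded, and it is nonpositive outside a bounded interval. Testing it against widening cutoff functions and using $h\in L^1$ shows that it is integrable with integral zero. It then also lies in $L^2$, so $h\in H^1$ is continuous and $\mG$ is open. Since $\hl h\le-w\mathbf 1_\mG$, one also has
\begin{equation}\label{size}
\int_\mG w\,d\lambda\le0 ,
\end{equation}
so $\mG$ has finite measure.

Finally, $h'=-\mathsf H(S-w)=-\mathsf H(S-w_\infty)-F'$. On any open set where $S$ vanishes this reads
\begin{equation}\label{hprime}
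h'(\lambda)=\lambda\left[N(\lambda^2)-g(\lambda^2)\right],\qquad
N(x)=\frac2\pi\int_0^\infty\frac{S(E)\,dE}{E^2-x},\qquad g(x)=-f(\sqrt x).
\end{equation}
Note that $S$ is not identically zero, because $S-w\in L^2$.

\medskip\noindent
{\it Step 2: a concavity property.}
Let $y(x)$ be the right derivative of $g$. I claim that for $T\le\Lambda/6$:

\smallskip\noindent
(C) {\it The set of $x>0$ with $y(x)>0$ is an interval $(0,x_*)$, possibly empty. On it, $y$ is nonincreasing and $\ln y$ is a concave function of $\ln x$.}

\smallskip\noindent
This is the only step that uses the bound on $T$. Set $\Lambda=1$, $x=\lambda^2$ and $D=\lambda\,d/d\lambda$. Then $y=(k-\theta)/2\lambda$, where
\begin{equation}
k=-\sum_{j=1}^3\frac{c_j\lambda}{\sqrt{\lambda^2+j}},\qquad
\theta=\frac{\sinh s}{\cosh s+C},\qquad s=\frac\lambda T,\qquad C=\cosh\frac\mu T .
\end{equation}
I write $\bar k=1-k$ and $\bar\theta=1-\theta$.

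Consider first the regulator term $k$. Its derivative is three times a second difference of $(\lambda^2+j)^{-3/2}$, so that
\begin{equation}\label{kprime}
k'(\lambda)=\frac{45}4\int_1^3\frac{p(\xi)\,d\xi}{(\lambda^2+\xi)^{7/2}},\qquad p(\xi)=1-|\xi-2| .
\end{equation}
Thus $k$ is concave and increases from 0 to 1. In particular $\lambda k'\le k\le k_0\lambda$, with $k_0=k'(0)=3-3/\sqrt2+1/\sqrt3<1.457$. I need two further bounds:
\begin{equation}\label{kbounds}
D^2\ln k\le0,\qquad -D^2\ln\bar k\le\tfrac{3\sqrt3}2\,k_0\lambda .
\end{equation}

For the first bound, insert \Eq{kprime} into $k=\lambda\int_0^1k'(\lambda v)\,dv$. The integrand is jointly log-concave in $(\ln\lambda,\ln v,\ln\xi)$, and marginals of log-concave functions are log-concave \cite{Prekopa}.

For the second bound, write $\bar k=\mathbb E\,B(\lambda/\sqrt\xi)$, where $B(t)=\frac{15}8\int_t^\infty(1+u^2)^{-7/2}du$ and $\mathbb E$ is the average with the probability density $6p(\xi)\xi^{-3}$. Then $k_0=\frac{15}8\mathbb E\,\xi^{-1/2}$. With $v=t/\sqrt{1+t^2}$ and $A=8+9v+3v^2$, one has
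\[
B=\tfrac18(1-v)^3A,\qquad \beta\equiv-\frac{tB'}{B}=\frac{15v(1+v)^3}{A}.
\]
Differentiating,
\[
\frac{d\beta}{dv}=\frac{15(1+v)^2(8+32v+24v^2+6v^3)}{A^2}\le\frac{15}8(1+v)(1+3v)\le\frac{15}8(1+2v)^2 ,
\]
because the cubic is at most $(1+3v)A$ and $A\ge8(1+v)$. Now $dv/dt=(1-v^2)^{3/2}$, and $(1+2v)^2(1-v^2)^{3/2}$ has its maximum $3\sqrt3/2$ at $v=1/2$. Hence $-D^2\ln B\le\frac{15}8\frac{3\sqrt3}2t$. The second derivative of the logarithm of a mixture is at least the weighted mean of those of its components, so
\[
-D^2\ln\bar k\le\frac{15}8\frac{3\sqrt3}2\,\lambda\,\frac{\mathbb E[\xi^{-1/2}B]}{\mathbb E[B]}\le\frac{3\sqrt3}2k_0\lambda .
\]
The last step is Chebyshev's inequality, which applies because $B(\lambda/\sqrt\xi)$ increases with $\xi$. This proves \Eq{kbounds}.

At $T=0$ one has $y=k/2\lambda$ for $\lambda<\mu$ and $y<0$ otherwise, so (C) follows.

For $0<T\le1/6$ one has $k_0\lambda\le cs$ with $c=0.243$. Let $Q(s)=(s\coth s)'$, which is increasing and satisfies $Q(3/2)>0.7739$. The ratio $Q/s=\sum_{n\ge1}4\pi^2n^2/(s^2+\pi^2n^2)^2$ is decreasing, so $Q\ge0.515\,s$ for $s\le3/2$. I treat two ranges of $s$.

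(i) For $s\le3/2$, write
\[
y=\frac{k}{2\lambda}\left(1-e^X\right),\qquad X=\ln\frac\theta k .
\]
At a point where $y\ge0$ one has $\theta\le k\le cs$. Therefore
\[
D\ln\theta=s\coth s-s\theta\ge1+(0.257-c)s^2>1\ge D\ln k .
\]
Moreover $D^2\ln\theta=s[Q-(s\theta)']$, where $(s\theta)'=\theta(1+s\coth s)-s\theta^2$. This expression increases with $\theta$ for $\theta\le cs$, so
\[
(s\theta)'/s\le c(1+s\coth s)-c^2s^2<0.513<Q/s .
\]
Here the second member increases with $s$, since $Q>2cs$, and has been evaluated at $s=3/2$. Thus $DX>0$ and $D^2X\ge0$ wherever $y\ge0$.

(ii) For $s\ge3/2$, write instead
\[
y=\frac{k}{2\lambda}\,\bar\theta\left(1-e^X\right),\qquad X=\ln\frac{\theta\bar k}{\bar\theta k}.
\]
One has $D\ln(\theta/\bar\theta)=s\coth s+sn$, where $n=1/(Ce^s+1)$ obeys $(sn)'\ge-(s-1)e^{-s}\ge-e^{-2}$. By \Eq{kbounds},
\[
D^2X\ge s\left[Q(3/2)-e^{-2}-\tfrac{3\sqrt3}2c\right]>s\,(0.7739-0.1354-0.6314)>0 .
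\]
At $s=3/2$ one has $DX\ge s\coth s-1/\bar k>1.65-1.58>0$. Hence $DX>0$ in the whole range. In addition,
\[
-D\ln\bar\theta=s\cdot\frac{1+C\cosh s}{\cosh s+C}\cdot\frac1{C+e^{-s}}
\]
is a product of positive nondecreasing factors, because $C\ge1$.

In both ranges $DX>0$ at every zero of $y$, so every zero is a crossing from positive to negative values. Where $y>0$, each of its factors is nonincreasing and log-concave in $\ln\lambda$. For the last factor this holds because $\ln(1-e^X)$ is concave and decreasing in $X$. This proves (C).

\medskip\noindent
{\it Step 3: counting the gaps.}
I claim that $h$ has at most one local maximum in $\mG\cap[0,\infty)$. Suppose there are two, at $\lambda^2=x_1$ and $\lambda^2=x_2>x_1$, and set $N_{12}=[N(x_2)-N(x_1)]/(x_2-x_1)$. Positivity of $S$ implies two inequalities of L\"owner type \cite{Loewner}:
\begin{equation}\label{loewner}
N_{12}^2<N'(x_1)N'(x_2),\qquad (x_1+x_2)N_{12}<x_1N'(x_1)+x_2N'(x_2).
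\end{equation}
The first is the Cauchy--Schwarz inequality. The second follows from the identity
\[
\frac{x_1}{(E^2-x_1)^2}+\frac{x_2}{(E^2-x_2)^2}-\frac{x_1+x_2}{(E^2-x_1)(E^2-x_2)}=\frac{E^2(x_2-x_1)^2}{(E^2-x_1)^2(E^2-x_2)^2}.
\]

At a maximum with $x_i>0$, \Eq{hprime} gives $N(x_i)=g(x_i)$ and $0<N'(x_i)\le y_i\equiv y(x_i)$. In particular $x_2<x_*$. Let $\bar y$ be the mean of $y$ over $[x_1,x_2]$.

If $x_1=0$, the maximum at the origin requires $N(0)\le g(0)$. Then $\bar y\le N_{12}<N'(x_2)\le y_2$ by \Eq{loewner}. This is impossible, since $y$ is nonincreasing.

If $x_1>0$, then $\bar y=N_{12}$, and \Eq{loewner} gives
\begin{equation}\label{means}
\bar y<\sqrt{y_1y_2}\qquad\text{and}\qquad\bar y<\frac{x_1y_1+x_2y_2}{x_1+x_2}.
\end{equation}
By (C), on $[x_1,x_2]$ the function $y$ lies above the power law $\tilde y\propto x^{-r}$ with the same endpoint values, and $r\ge0$. There are two cases.
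\begin{itemize}
\item For $r\ge2$, $\tilde y^{-1/2}$ is convex and lies below its chord $\ell$. Thus $y\ge\ell^{-2}$, whose mean is $\sqrt{y_1y_2}$.
\item For $r\le2$, $\tilde y$ is a concave function of $x^{-2}$. Thus $y$ lies above the interpolant of the form $\alpha_0+\alpha_1x^{-2}$, whose mean is $(x_1y_1+x_2y_2)/(x_1+x_2)$.
\end{itemize}
Either case contradicts \Eq{means}, which proves the claim.

Every component of $\mG$ is bounded and so contains a local maximum of $h$. Since $h$ is even, $\mG$ is empty, or an interval $(-b,b)$, or a pair of intervals $a<|\lambda|<b$ with $a\ge0$. In the second case I set $a=0$.

\medskip\noindent
{\it Step 4: the lower bound.}
The function $h$ now has compact support and may be used in \Eq{trace}. Inserting $w=S-\hl h$ into \Eq{linear} gives, for every $M$,
\begin{equation}\label{master}
\frac{\pi^2}{N_c}\,\delta\Omega[M]=-\int h\,d\lambda+\int S\gamma\,d\lambda+\pi\int h\,d\rho\;\ge\;-\int h\,d\lambda .
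\end{equation}
Equality holds if $\rho$ vanishes on $\mG$ and $\gamma$ vanishes outside its closure. This is achieved by $M=0$ if $\mG$ is empty, by $M=b$ if $a=0$, and by the RKC of \Eq{rkc} if $a>0$. The corresponding condensate is therefore a global minimizer.

\medskip\noindent
{\it Step 5: uniqueness.}
By \Eq{master}, any minimizer has no spectrum in $\mG$ and satisfies $S\gamma=0$ almost everywhere. Suppose $\gamma>0$ somewhere outside the closure of $\mG$. Then $S=h=0$ on an interval, where $N'=y$ by \Eq{hprime}. Continue this identity through the upper half-plane to $x=-\Lambda^2$. There $N'$ is analytic and $\theta/2\lambda$ is meromorphic, while $k/2\lambda$ has an inverse square-root singularity. This is a contradiction, so $\gamma=0$ outside the closure of $\mG$. If $\mG$ is empty, \Eq{trace} gives $M=0$.

In the other cases I use a resolvent argument of the kind found in \cite{BD,CG}. For $\lambda$ off the spectrum, let $R(z,\lambda)$ be the matrix equal to $\pm1$ on the values at $z$ of the solutions that decay at $\pm\infty$. Then $R^2=1$ and $R'=[i\Sigma(\lambda-V),R]$. The asymptotics of Section 2 give $R(z,i\kappa)\to\Sigma$ as $\kappa\to\infty$.

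On the bands $\gamma=0$, so all multipliers have modulus one. Except at isolated points, the multipliers and their spectral projections are analytic in $\lambda$. Each $\ln|\zeta_j|$ is nonzero off the real axis, and by reflection it is odd in $\mathrm{Im}\,\lambda$ near a band. Hence $R$ changes sign across the bands. So does
\[
Y(\lambda)=\sqrt{(\lambda^2-a^2)(\lambda^2-b^2)},
\]
taken with cuts on the bands and with $Y\sim\lambda^2$ in the upper half-plane. The product $P=YR$ is therefore analytic except at isolated real points.

The matrix $\frac i2R\Sigma$ is the symmetrized diagonal Green's function of $\mD$. It is a Herglotz function, bounded by $\mathrm{const}\,(1+|\lambda|^2)/|\mathrm{Im}\,\lambda|$. The singularities of $P$ are thus at most simple poles. Their residues vanish, because a periodic one-dimensional operator has no normalizable eigenfunctions. So $P$ is entire and of polynomial growth, and its asymptotics force $P=\Sigma\lambda^2+P_1\lambda+P_0$.

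Comparing powers of $\lambda$ in $P^2=Y^2$ and $P'=[i\Sigma(\lambda-V),P]$ gives first
\[
P_1=-\Sigma V,\qquad P_0=\tfrac12\Sigma\left(V^2-a^2-b^2\right)+\tfrac i2V' .
\]
Since $P$ is differentiable in $z$, $V$ is twice differentiable. The remaining powers give
\begin{equation}
M''=2\left(|M|^2-a^2-b^2\right)M,\quad M'M^\dagger=MM'^\dagger,\quad |M'|^2=\left(|M|^2-a^2-b^2\right)^2-4a^2b^2 .
\end{equation}
The second equation says that the four-vector $(\phi_\sigma,\phi_\pi^a)$ is parallel to its derivative. The first then confines it to a fixed line, so a chiral rotation makes $M$ real. At a maximum of $|M|$, the first and third equations give $|M|=b-a$. These initial data determine a translate of \Eq{rkc}, or $M=\pm b$ if $a=0$. This completes the proof of the theorem.

\medskip
A first consequence concerns the order of the phase transitions. By \Eq{size}, the optimal edges $a$ and $b$ stay bounded when $(T,\mu,G_S)$ varies in a compact set. The explicit formulas of \cite{Nickel} show that $\Msq$ and, in the weak sense, $\rho$ are continuous on $0\le a\le b$, where $a=b$ represents $M=0$. Any limit of optimal edges is therefore optimal for the limiting parameters. By uniqueness, $\Msq$ and the quark density $(N_c/\pi)\int\partial_\mu F\,d\rho$ are continuous functions of $(T,\mu,G_S)$. {\it Among one-dimensional condensates there is no first-order transition for $T\le\Lambda/6$.}

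A second consequence concerns the factor of two. Suppose the minimizer is an RKC, and let $\delta\Omega_{CDW}$ be the infimum of $\delta\Omega$ over plane waves with $q\ge2\Delta$. Then
\begin{equation}\label{two}
(1-\epsilon_\nu)\,|\delta\Omega_{RKC}|\le2\,|\delta\Omega_{CDW}|\le|\delta\Omega_{RKC}|,\qquad
\epsilon_\nu=\frac{2-\sqrt\nu}{2\sqrt{1-\sqrt\nu}}-1=\frac\nu8+O(\nu^{3/2}).
\end{equation}

To prove this, note that a CDW has $\rho=\frac12(\rho_++\rho_-)$. Each $\rho_\pm$ vanishes in its own gap $|\lambda\mp q/2|<\Delta$, and outside that gap
\[
\pi\rho_\pm=\frac{|\lambda\mp q/2|}{\sqrt{(\lambda\mp q/2)^2-\Delta^2}}\ge1 .
\]
Equation~(\ref{master}) gives
\[
\frac{\pi^2}{N_c}\left(2\,\delta\Omega[M]-\delta\Omega_{RKC}\right)=2\int S\gamma\,d\lambda+\int h\,(\pi\rho_++\pi\rho_--1)\,d\lambda .
\]
For $q\ge2\Delta$ the two gaps are disjoint, so the right-hand side is nonnegative. This is the second inequality in \Eq{two}.

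For the first inequality, choose the plane wave with $q=a+b$ and amplitude $(b-a)/2$, which is half the amplitude of the RKC. Its gaps are the two components of $\mG$, so $\int S\gamma=0$ by \Eq{cdw}. On $\mG$ the bracket is largest at $|\lambda|=a$, where it equals $\epsilon_\nu$. Since $|\delta\Omega_{RKC}|=(N_c/\pi^2)\int h$, the bound follows.

This makes quantitative the argument of \cite{source} that a real modulation gaps twice as many branches as a plane wave. For example, the third and first harmonics of \Eq{rkc} have the ratio $\mathsf q/(1+\mathsf q+\mathsf q^2)$, where $\mathsf q$ is the elliptic nome. The magnitude $0.01174$ tabulated in \cite{source} for $T=0$ and $\mu=320$~MeV corresponds to $\nu\approx0.17$ and $\epsilon_\nu<0.04$. The ratio of the two energy gains then lies between 2 and 2.09.

\section{Conclusions}

I have determined the mean-field ground state of the NJL model among all periodic one-dimensional condensates for $T\le\Lambda/6$. The free energy is a linear functional of the Lyapunov exponent, and the dual of this linear problem is an obstacle problem whose solution opens at most two gaps. Whenever the minimizer is inhomogeneous it is exactly a real kink crystal. No other choice of harmonics, and no neutral or charged pion component beyond a global rotation, can match its free energy.

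The same argument excludes first-order transitions in this class and proves that the ratio of the RKC and CDW energy gains tends to two as $\nu\to0$. Equation~(\ref{stab}), which holds at every temperature, shows that the two-point function alone decides whether a one-dimensional condensate can beat the restored phase.

The theorem does not cover nonzero current masses or $T>\Lambda/6$, although it extends to any temperature at which (C) holds. It also says nothing about modulations in two or three dimensions. Numerically these are disfavored inside the island but become favored at larger chemical potentials \cite{2D}, so the restriction to one dimension is expected to be necessary in a statement valid for all $\mu$. Whether it can be removed inside the island remains open.

\end{document}
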